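\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem*{thn}{Theorem}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Virtual Artin groups avoiding the label 3\\ and two triangles are CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} We prove that a virtual Artin group acts properly and cocompactly on a piecewise Euclidean CAT(0) complex whenever its defining graph has no label $3$ and no triangle labeled $(2,4,4)$ or $(2,4,5)$. This covers all virtual Artin groups of extra-large type. It follows that these groups have solvable conjugacy problem, have at most quadratic Dehn function, and satisfy the Farrell--Jones conjectures.
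\end{minipage}
\end{center}

\section*{Introduction}

Virtual Artin groups were introduced by Bellingeri, Paris and Thiel (see~\cite{BPT}). They are to Artin groups what virtual braid groups are to braid groups. Let $\Gamma$ be a finite simple graph with vertex set $S$, each edge $\{s,t\}$ carrying an integer $m_{st} \geq 2$. Write $A(\Gamma)$ and $W$ for its Artin group and its Coxeter group, and $w_k(a,b)$ for the alternating word $aba\cdots$ with $k$ letters. The virtual Artin group $\VA(\Gamma)$ has generators $\sigma_s,\tau_s$ for $s \in S$. Its relations are $\tau_s^2=1$ and, whenever $s$ and $t$ span an edge labeled $m$,
$$w_m(\sigma_s,\sigma_t)=w_m(\sigma_t,\sigma_s), \qquad w_m(\tau_s,\tau_t)=w_m(\tau_t,\tau_s), \qquad u\,\sigma_s=\sigma_r\,u.$$
Here $u=\cdots\tau_s\tau_t$ is the alternating word with $m-1$ letters ending in $\tau_t$, and $r=s$ if $m$ is even, $r=t$ if $m$ is odd.

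\medskip

A subset $T \subset S$ is \emph{spherical} if the subgroup $W_T$ of $W$ that it generates is finite. The graph $\Gamma$ is said to be:
\begin{itemize}
\item of \emph{extra-large type} if it has no label $2$ or $3$,
\item \emph{even} if it has no odd label,
\item of \emph{type FC} if all its cliques are spherical.
\end{itemize}

The group $\VA(\Gamma)$ contains both $A(\Gamma)$ and $W$. Its structure is governed by the root system $\Phi=\{w\alpha_s \mid w \in W, s \in S\}$ of $W$.

\begin{thn}[Bellingeri, Paris and Thiel {\cite[Proposition~2.1 and Theorem~2.3]{BPT}}]
Let $\widehat\Gamma$ be the graph with vertex set $\Phi$ in which $w\alpha_s$ and $w\alpha_t$ span an edge labeled $m_{st}$, for each $w \in W$ and each edge $\{s,t\}$ of $\Gamma$. Let $\delta_\beta$, for $\beta \in \Phi$, be the standard generators of $A(\widehat\Gamma)$. Then
$$\VA(\Gamma) \simeq A(\widehat\Gamma) \rtimes W, \qquad \mbox{where } w\,\delta_\beta\, w^{-1}=\delta_{w\beta}.$$
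\end{thn}

A group is called CAT(0) if it has a proper cocompact isometric action on a CAT(0) space. All Coxeter groups are CAT(0), by Moussong's theorem (see~\cite{Moussong}). Charney asked whether the same holds for Artin groups (see~\cite{CharneyProblems}). The answer is positive for several classes (see for instance~\cite{BradyMcCammond}, \cite{BradyCrisp} and~\cite{Haettel}), and a counterexample is given in the recent preprint~\cite{OpenAI}. We study the corresponding problem for virtual Artin groups.

\begin{question}
For which graphs $\Gamma$ is $\VA(\Gamma)$ a CAT(0) group?
\end{question}

When $W$ is infinite, $A(\widehat\Gamma)$ is infinitely generated and has infinite index, so the question does not reduce to one about finitely generated Artin groups. The following results are known.
\begin{enumerate}
\item If all labels equal $2$, then $\VA(\Gamma)$ is a graph product of cyclic groups, and these are well known to be CAT(0).
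\item Gavazzi and Martin defined a Deligne complex for $\VA(\Gamma)$. They proved that it is CAT(0) for locally reducible graphs, which include the graphs without label $3$, and deduced the existence of a cocompact classifying space for proper actions (see~\cite{GavazziMartin}).
\item G\'alvez Mateos and Paris constructed cocompact actions of virtual Artin groups on CAT(0) cube complexes (see~\cite{GalvezParis}).
\item The word problem is solvable in spherical and affine type (see~\cite{BPT}), and more generally in FC and affine-FC type (see~\cite{GGP}).
\end{enumerate}
The actions on the Deligne complex and on these cube complexes have infinite stabilizers. Outside the right-angled case, we know of no proper cocompact CAT(0) action of a virtual Artin group in the literature. Our main result provides one for nearly all graphs without label $3$.

\begin{mthm} \label{thm:main}
Assume that $\Gamma$ has no edge labeled $3$, and no triangle labeled $(2,4,4)$ or $(2,4,5)$. Then $\VA(\Gamma)$ acts properly and cocompactly by isometries on a piecewise Euclidean CAT(0) complex of dimension at most $\frac{3d}{2}$, where $d$ is the largest cardinality of a spherical subset of $S$.
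\end{mthm}

Here are some classes to which the theorem applies.

\begin{mcor}
The group $\VA(\Gamma)$ is CAT(0) in each of the following cases:
\begin{itemize}
\item $\Gamma$ is of extra-large type (the complex then has dimension at most $3$),
\item $\Gamma$ has no label $3$ or $4$,
\item $\Gamma$ is even and has no triangle labeled $(2,4,4)$,
\item $\Gamma$ is of type FC and has no label $3$.
\end{itemize}
\end{mcor}

The general theory of CAT(0) groups then gives the following.

\begin{mcor}
Let $\Gamma$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item $\VA(\Gamma)$ has solvable word and conjugacy problems, and its Dehn function is at most quadratic (see~\cite[III.$\Gamma$.1]{BH}).
\item Every solvable subgroup of $\VA(\Gamma)$ is finitely generated and virtually abelian (see~\cite[II.7.8]{BH}).
\item $\VA(\Gamma)$ satisfies the Farrell--Jones conjectures in $K$-theory and $L$-theory (see~\cite{BartelsLuck} and~\cite{Wegner}).
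\end{itemize}
\end{mcor}

The complex is built over the Davis complex of $W$. For each root, we attach the product of its wall with a circle. Where two walls cross, we attach classifying spaces of dihedral Artin groups, which we call blocks. The result is nonpositively curved provided that the crossing angle of the walls and the angle between the two generators in a block add up to at least $\pi$. We therefore open the angles of the Davis complex, and we construct blocks with large angles.

To obtain a block, we let a dihedral Artin group act diagonally on the product of a $2$-complex with a line, so that the axes of the generators are tilted. This device is due to Brady and Crisp (see~\cite{BradyCrisp}). Haettel used it, together with a gluing along the generator loops, to prove that Artin groups with all labels at least $5$ are CAT(0) (see~\cite{Haettel}). In both papers the $2$-complex is a tree of regular polygons, whose angles are too small for our purpose when the label is $4$ or $5$, so we use a different $2$-complex. It is obtained by coning off $2m$-gons in a Cayley graph, as in the systolic complexes of Huang and Osajda (see~\cite{HuangOsajda}). The passage from rank $2$ to higher rank through products is in the spirit of Charney's work on locally reducible Artin groups (see~\cite{CharneyLocRed}).

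\section{Blocks for dihedral Artin groups}

We will use the angles
$$\theta_2=\frac{\pi}{2}, \qquad \theta_4=\frac{3\pi}{10}, \qquad \theta_m=\frac{\pi}{m-1} \ \mbox{ for } m \geq 5.$$
They decrease with $m$, and they satisfy $\frac{\pi}{m} \leq \theta_m \leq \frac{\pi}{2}$.

In this section we fix $m \geq 4$, and we set $\omega=\frac{\pi}{m-1}$. Let $A_m=\langle a,b \mid w_m(a,b)=w_m(b,a)\rangle$ and $\Delta=w_m(a,b)$. The element $\Delta^2=(ab)^m$ is central, and we set $G=A_m/\langle \Delta^2\rangle$.

Distances in links are measured in the length metric and denoted by $d$. At a point where an oriented path labeled $a$ arrives and another one leaves, we write $a^+$ for the direction of the outgoing path and $a^-$ for the direction pointing back along the incoming one, and likewise for $b$.

\begin{lem} \label{lem:Y}
The group $G$ acts properly and cocompactly on a piecewise Euclidean CAT(0) $2$-complex $Y$ which contains, equivariantly, the Cayley graph of $G$ for $\{a,b\}$ with edges of length $1$. In the link of each vertex $g \in G$, we have:
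\begin{itemize}
\item $d(a^+,a^-)=d(b^+,b^-)=d(a^+,b^+)=d(a^-,b^-)=\pi$,
\item $d(a^+,b^-)=d(a^-,b^+)=\pi-\omega$.
\end{itemize}
Moreover, the automorphism of $G$ exchanging $a$ and $b$ extends to an isometric involution of $Y$ normalizing the action.
\end{lem}

\begin{proof}
For $g \in G$, let $R_g$ be the cycle of the Cayley graph with successive vertices $g\,w_k(a,b)$, for $k \in \Z/2m\Z$. We call it a \emph{rim}. It depends only on the coset $g\langle ab\rangle$. It is embedded, because the $2m$ elements $w_k(a,b)$ have distinct images in the dihedral group of order $2m$.

Each edge of the Cayley graph belongs to exactly one rim. Each vertex $g$ belongs to exactly two rims: $R_g$, which contains the directions $a^+$ and $b^-$ at $g$, and $R_{ga^{-1}}$, which contains $a^-$ and $b^+$. Both alternating words with $m$ letters represent $\Delta$, so in each of these two rims the vertex opposite to $g$ is $g\Delta$. Note that $\Delta$ has order $2$ in $G$.

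\medskip

To construct $Y$, first add to the Cayley graph one edge for each pair $\{g,g\Delta\}$, called a \emph{diagonal}. Then, for each rim $R$, cone off the union of $R$ and of its $m$ diagonals, with cone point $o_R$. Every triangle is made Euclidean and isosceles, with legs of length $1/(2\sin\frac{\omega}{2})$ issuing from $o_R$. Its angle at $o_R$ is $\omega$ if its base is an edge of $R$, and $\pi-\omega$ if its base is a diagonal. The complex $Y$ is locally finite, and $G$ acts on it properly and cocompactly. The construction is symmetric in $a$ and $b$, which gives the involution.

\medskip

Let us check that $Y$ is simply connected. Each of the cones is contractible, so every loop of $Y$ is homotopic to a loop in the Cayley graph. The relator $(ab)^m$ labels a rim, which bounds in its cone. The paths from $g$ labeled $w_m(a,b)$ and $w_m(b,a)$ are both homotopic to the diagonal from $g$ to $g\Delta$, in the cones over $R_g$ and $R_{ga^{-1}}$ respectively. Hence all the relators of $G$ bound in $Y$.

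\medskip

The link of $o_R$ is a cycle of $2m$ edges of length $\omega$, together with $m$ chords of length $\pi-\omega$ joining opposite vertices. Consider an embedded cycle in this graph. If it uses no chord, its length is $2m\omega>2\pi$. If it uses one chord, its length is $(\pi-\omega)+m\omega=2\pi$. If it uses at least two chords then, since chords are pairwise disjoint, it also uses at least two other edges, and its length is at least $2(\pi-\omega)+2\omega=2\pi$.

The link of a vertex $g \in G$ is a tree. The direction of the diagonal is joined to the directions $o,o'$ of the two cone points by edges of length $\frac{\omega}{2}$. The vertex $o$ is joined to $a^+$ and $b^-$, and $o'$ is joined to $a^-$ and $b^+$, by edges of length $\frac{\pi-\omega}{2}$. This gives the announced distances.

Thus $Y$ satisfies the link condition, and it is CAT(0) by \cite[II.5.2 and II.4.1]{BH}.
\end{proof}

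We now lift the action to $A_m$, tilting the axes of the generators.

\begin{lem} \label{lem:block}
There exists a compact, locally CAT(0), piecewise Euclidean $3$-complex $X_m$ with a base point $*$ such that $\pi_1(X_m,*) \simeq A_m$, with the following properties:
\begin{itemize}
\item $a$ and $b$ are represented by embedded, locally geodesic, oriented loops $C_a$ and $C_b$ of length $1$, which meet only at $*$,
\item an isometric involution of $X_m$ fixes $*$ and exchanges the oriented loops $C_a$ and $C_b$,
\item in the link of $*$, we have $d(a^+,a^-)=d(b^+,b^-)=\pi$, and $d(a^\eps,b^{\eps'}) \geq \pi-\theta_m$ for all signs $\eps,\eps'$.
\end{itemize}
\end{lem}

\begin{proof}
Set $\varphi=\theta_m/2$. We have
\begin{equation} \label{eq:tilt}
\tan \varphi \geq \sin \frac{\omega}{2}.
\end{equation}
Indeed $\varphi=\frac{\omega}{2}$ if $m \geq 5$, while for $m=4$ the inequality reads $\tan\frac{3\pi}{20}=0.509\ldots \geq \frac12$.

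Let $A_m$ act on $Y$ through $G$, and on $\R$ by letting both $a$ and $b$ translate by $\tan\varphi$. The kernel $\langle\Delta^2\rangle$ of $A_m \to G$ acts on $\R$ by nontrivial translations, so the diagonal action on $Y \times \R$ is proper and cocompact. It is free because $A_m$ is torsion-free (see~\cite{Deligne}). Let $X_m$ be the quotient, and let $*$ be the image of $(1,0)$. The involution of $Y$, times the identity of $\R$, descends to $X_m$.

Let $C_a$ be the image of the segment from $(1,0)$ to $(a,\tan\varphi)$, and define $C_b$ similarly. The interior of this segment projects injectively to the interior of the edge $[1,a]$ of $Y$. The group $G$ acts freely on the Cayley graph and preserves the labels, so $C_a$ and $C_b$ are embedded and meet only at $*$.

The link of $*$ is the spherical suspension of the link of $1$ in $Y$. The directions $a^+,b^+$ have latitude $\varphi$, and $a^-,b^-$ have latitude $-\varphi$. By Lemma~\ref{lem:Y} and the spherical law of cosines,
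\begin{align*}
\cos d(a^+,a^-)=\cos d(b^+,b^-) &= -\cos^2\varphi-\sin^2\varphi=-1,\\
\cos d(a^+,b^+)=\cos d(a^-,b^-) &= -\cos^2\varphi+\sin^2\varphi=-\cos\theta_m,\\
\cos d(a^+,b^-)=\cos d(a^-,b^+) &= -\cos^2\varphi\,\cos\omega-\sin^2\varphi.
\end{align*}
The first line shows that $C_a$ and $C_b$ are locally geodesic. The last quantity is at most $-\cos\theta_m$ if and only if $\cos^2\varphi\,(1-\cos\omega) \leq 2\sin^2\varphi$, which is~\eqref{eq:tilt}.

Finally, we rescale $X_m$ so that the two loops have length $1$, and we subdivide it so that they are subcomplexes.
\end{proof}

\section{The case of dihedral virtual Artin groups}

In this section we build the model above a single $2$-cell of the Davis complex. For each root $\beta \in \Phi$, let $r_\beta \in W$ be its reflection, and let $C_\beta$ be an oriented circle of length $1$ with a base point $*$. For a finite parabolic subgroup $P$ of $W$, set $\Phi_P=\{\beta \in \Phi \mid r_\beta \in P\}$. We define a pointed complex $F_P$, called the \emph{fiber}, in three basic cases.
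\begin{itemize}
\item If $P$ is trivial, $F_P$ is the point $*$.
\item If $P=\langle r_\beta\rangle$, then $F_P=C_\beta \vee C_{-\beta}$.
\item If $P$ is conjugate to $W_{\{s,t\}}$ with $m=m_{st} \geq 4$, then $\Phi_P$ is the vertex set of a regular $2m$-gon in a Euclidean plane. Call two of these roots \emph{adjacent} if they make an angle $\pi-\frac{\pi}{m}$. To obtain $F_P$, start from the wedge of the circles $C_\beta$, for $\beta \in \Phi_P$. For each adjacent pair $\{\beta,\gamma\}$, attach a copy of $X_m$ by identifying $C_a$ with $C_\beta$ and $C_b$ with $C_\gamma$. Thanks to the involution of $X_m$, the order of $\beta$ and $\gamma$ does not matter.
\end{itemize}

Now let $P$ be of the third kind, and write $\theta=\theta_m$. Adjacent roots are not opposite, so they have distinct reflections. Moreover, no three roots are pairwise adjacent, since neither $\frac{(m-1)\pi}{m}$ nor $\frac{3(m-1)\pi}{m}$ is a multiple of $2\pi$ when $m \geq 4$.

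Consider the Euclidean kite with angles $\theta,\frac{\pi}{2},\pi-\theta,\frac{\pi}{2}$, in which the two sides at the angle $\pi-\theta$ have length $1$. Glue $2m$ such kites cyclically around their vertex $o$ of angle $\theta$. We obtain a $2m$-gon $Q_m$ with sides of length $2$ and corners of angle $\pi-\theta$. The cone angle at $o$ is $2m\theta \geq 2\pi$. The group $P$ acts on $Q_m$, simply transitively on the kites. The fixed set of $r_\beta$ is a segment $M_\beta$ through $o$, joining the midpoints of two opposite sides.

Writing $P_x$ for the stabilizer of $x \in Q_m$, we define the piecewise Euclidean complex
$$Z_m=\{(x,y) \in Q_m \times F_P \mid y \in F_{P_x}\}=\big(Q_m \times \{*\}\big) \,\cup \bigcup_{\beta \in \Phi_P} \big(M_\beta \times C_\beta\big) \,\cup\, \big(\{o\} \times F_P\big),$$
with its length metric.

\begin{lem} \label{lem:dihedral}
The complex $Z_m$ is locally CAT(0) above the interior of $Q_m$.
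\end{lem}

\begin{proof}
Consider first a point $(x,y) \neq (o,*)$. If $x \neq o$, then near this point $Z_m$ is either a flat disk, or the union of a flat disk and of $M_\beta \times (C_\beta \vee C_{-\beta})$ along a geodesic segment, or an open subset of a cylinder. If $x=o$, then near this point $Z_m$ is either an open subset of a block, or the union of a cylinder and of two blocks along a geodesic arc of some $C_\beta$. All these spaces are locally CAT(0), by Reshetnyak's gluing theorem \cite[II.11.1]{BH}.

\medskip

It remains to prove that the link $L$ of $(o,*)$ is CAT(1). We call the directions $\beta^+,\beta^-$ of the circles $C_\beta$ the \emph{root points} of $L$. The space $L$ is the union of the following pieces:
\begin{itemize}
\item the link $E$ of $o$ in $Q_m$, a circle of length $2m\theta$, on which the directions of the segments $M_\beta$ form $2m$ points spaced by $\theta$,
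\item for each root $\beta$, four \emph{spokes} of length $\frac{\pi}{2}$, joining each of $\beta^+,\beta^-$ to each of the two antipodal points of $E$ given by $M_\beta$,
\item for each adjacent pair $\{\beta,\gamma\}$, the link of a block, attached at the four root points $\beta^\pm,\gamma^\pm$.
\end{itemize}
These pieces are CAT(1) and meet in finite sets, so $L$ is compact and locally CAT(1). By \cite[II.4.16]{BH}, it suffices to show that every isometrically embedded circle $\ell \subset L$ has length at least $2\pi$. This is clear if $\ell$ lies in $E$ or in the link of one block, so we exclude these cases.

Then $\ell$ meets a root point. Cutting $\ell$ at all the root points that it meets, we get arcs of two kinds.
\begin{itemize}
\item An \emph{outer} arc consists of a spoke, a possibly trivial arc of $E$, and another spoke. Its length is at least $\pi$. It is at least $\pi+\theta$ if its endpoints come from roots with distinct reflections.
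\item An \emph{inner} arc joins two distinct root points within the link of a block. By Lemma~\ref{lem:block}, its length is at least $\pi-\theta \geq \frac{\pi}{2}$. It is at least $\pi$ if its endpoints are $\beta^+$ and $\beta^-$ for some $\beta$.
\end{itemize}
If $\ell$ has two outer arcs or more, its length is at least $2\pi$.

\medskip

Suppose that $\ell$ has exactly one outer arc. If there is no inner arc, the two spokes start at the same root point, so they end at antipodal points of $E$, and $\ell$ has length at least $\pi+m\theta \geq 2\pi$. If there are two inner arcs or more, or one inner arc joining $\beta^+$ to $\beta^-$, then $\ell$ has length at least $\pi+\pi$. Otherwise the only inner arc joins $\beta^\eps$ to $\gamma^{\eps'}$, with $\beta$ and $\gamma$ adjacent. Then $r_\beta \neq r_\gamma$, and $\ell$ has length at least
$$(\pi+\theta)+(\pi-\theta)=2\pi.$$

Suppose finally that all arcs of $\ell$ are inner. If one of them joins $\beta^+$ to $\beta^-$, the rest of $\ell$ is either one arc of the same type or at least two arcs, so $\ell$ has length at least $2\pi$. Otherwise each arc joins root points of two adjacent roots, within the block of this pair. There cannot be exactly two arcs, as they would lie in the same block. There cannot be exactly three, as they would give three pairwise adjacent roots. Hence there are at least four arcs, and $\ell$ has length at least $4 \cdot \frac{\pi}{2}=2\pi$.
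\end{proof}

\section{The general case}

From now on $\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:main}. Every finite irreducible Coxeter group of rank at least $3$ has a label $3$. Therefore each spherical subset $T$ is a disjoint union of pairwise commuting \emph{factors} $T_1,\dots,T_k$, each of which is a vertex or an edge with label at least $4$. Accordingly, each finite parabolic subgroup $P$ is a product $P_1 \times \dots \times P_k$ of irreducible factors of rank $1$ or $2$.

Let $\Sigma$ be the Davis complex of $W$, for which we refer to~\cite{Davis}. It is simply connected, and its cells are the translates of the Coxeter polytopes $Q_T$, for $T$ spherical. The action of $W$ is proper and cocompact, and the point stabilizers are the finite parabolic subgroups. We metrize $Q_T$ as the product $Q_{T_1} \times \dots \times Q_{T_k}$, where $Q_{T_i}=[-1,1]$ if $T_i$ is a vertex, and $Q_{T_i}=Q_m$ if $T_i$ is an edge labeled $m$. These metrics agree on faces, and they make $\Sigma$ a piecewise Euclidean complex on which $W$ acts by isometries.

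\begin{lem} \label{lem:davis}
Let $x=(x_1,\dots,x_k)$ be an interior point of $Q_T$. There is a CAT(0) cone $K_T$, with apex $0$, such that a neighborhood of $x$ in $\Sigma$ is isometric to a neighborhood of $(x_1,\dots,x_k,0)$ in
$$Q_{T_1} \times \dots \times Q_{T_k} \times K_T.$$
In these coordinates, the stabilizer of a point $(x'_1,\dots,x'_k,c)$ close to $x$ is the product of the stabilizers of the $x'_i$ in $W_{T_i}$. In particular, $\Sigma$ is CAT(0).
\end{lem}

\begin{proof}
The link $N$ of a vertex of $\Sigma$ is the simplicial complex of spherical subsets of $S$. Each of its simplices is a spherical join of points and arcs, and the edge $\{s,t\}$ has length $\pi-\theta_{m_{st}} \geq \frac{\pi}{2}$. By Moussong's lemma (see~\cite{Moussong} or \cite[Lemma~I.7.4]{Davis}), such a complex is CAT(1) provided that it is \emph{metrically flag}: every clique whose edge lengths are those of a nondegenerate spherical simplex must span a simplex of $N$.

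Let $U$ be such a clique, and consider a triangle in $U$ with labels $p \leq q \leq r$. A nondegenerate spherical triangle has perimeter less than $2\pi$, so $\theta_p+\theta_q+\theta_r>\pi$. If $p \geq 4$, this sum is at most $\frac{9\pi}{10}$. If $p=2$ and $q \geq 4$, our hypothesis gives either $q \geq 5$, or $q=4$ and $r \geq 6$. In these two cases
$$\theta_q+\theta_r \leq \frac{\pi}{4}+\frac{\pi}{4}=\frac{\pi}{2} \qquad \mbox{and} \qquad \theta_q+\theta_r \leq \frac{3\pi}{10}+\frac{\pi}{5}=\frac{\pi}{2}$$
respectively, so the sum is again at most $\pi$. Hence $p=q=2$. It follows that the edges of $U$ with label at least $4$ are pairwise disjoint, so $U$ is spherical. Thus $N$ is CAT(1). The links of its simplices are then CAT(1) as well, and the Euclidean cone $K_T=\Cone(\lk(T,N))$ is CAT(0) by \cite[II.3.14]{BH}.

\medskip

The cells containing $Q_T$ are the $Q_U$ with $U \supset T$ spherical. In each factor of $Q_U$, the coordinate of $x$ is an interior point, an interior point of a side, or a vertex. Hence, near $x$, the cell $Q_U$ is the product of $Q_T$ and of the cone over $\lk(T,U)$, and the stabilizer of $x$ acts trivially on this cone. These decompositions are compatible with inclusions of cells, which gives the product chart. The stabilizer of a point close to $x$ is contained in that of $x$, which gives the description of the stabilizers.

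Every point of $\Sigma$ is a translate of such a point $x$, and the interior of $Q_m$ is locally CAT(0). So $\Sigma$ is locally CAT(0), hence CAT(0).
\end{proof}

In particular, the fixed set $\Sigma^P$ of a finite parabolic subgroup $P$ is nonempty and convex, hence contractible.

\medskip

For $P=P_1 \times \dots \times P_k$, we define the fiber $F_P=F_{P_1} \times \dots \times F_{P_k}$, with the product metric. A parabolic subgroup $P' \subset P$ is a product of subgroups $P'_i \subset P_i$, each of which is trivial, generated by one reflection, or equal to $P_i$. So $F_{P'}$ is naturally a subcomplex of $F_P$, and $F_{P'} \cap F_{P''}=F_{P' \cap P''}$ for parabolic subgroups $P',P'' \subset P$. Each $w \in W$ induces an isometry $F_P \to F_{wPw^{-1}}$, sending the oriented circle $C_\beta$ to $C_{w\beta}$ and blocks to blocks. These isometries are compatible with inclusions and with composition.

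Writing $P_x$ for the stabilizer of $x \in \Sigma$, we set
$$Z=\{(x,y) \mid x \in \Sigma,\ y \in F_{P_x}\}=\bigcup_P \ \Sigma^P \times F_P,$$
where $P$ runs over the finite parabolic subgroups. After subdivision, $Z$ is a locally finite piecewise Euclidean complex with finitely many shapes of cells. It contains $\Sigma=\Sigma \times \{*\}$. The group $W$ acts on $Z$ isometrically by $w(x,y)=(wx,wy)$. This action is proper and cocompact, since the projection $Z \to \Sigma$ is equivariant and proper.

\begin{lem} \label{lem:local}
The complex $Z$ is locally CAT(0), of dimension at most $\frac{3d}{2}$.
\end{lem}

\begin{proof}
Let $x$ be an interior point of $Q_T$. By Lemma~\ref{lem:davis}, the fiber above a nearby point $(x'_1,\dots,x'_k,c)$ is the product of the fibers of the stabilizers of the $x'_i$. Therefore, above a neighborhood of $x$, the complex $Z$ is identified with an open subset of the metric product
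$$Z_{T_1} \times \dots \times Z_{T_k} \times K_T.$$
Here $Z_{T_i}$ is the interval $[-1,1]$ with two circles attached at $0$ if $T_i$ is a vertex, and $Z_{T_i}=Z_m$ if $T_i$ is an edge labeled $m$. This open subset lies above the interior of each $Q_{T_i}$, so it is locally CAT(0) by Lemma~\ref{lem:dihedral}.

Above the interior of $Q_T$ itself, $Z$ has dimension $\sum_i \dim Z_{T_i} \leq \frac{3}{2}|T|$.
\end{proof}

Since $\Sigma$ is contractible, we may use it as a base point for $Z$. For $\beta \in \Phi$, let $\delta_\beta \in \pi_1(Z,\Sigma)$ be the class of the loop $\{x\} \times C_\beta$, where $x$ is fixed by $r_\beta$. The fixed set of $r_\beta$ is connected, so this class does not depend on $x$.

\begin{lem} \label{lem:pi1}
The group $\pi_1(Z,\Sigma)$ is the Artin group $A(\widehat\Gamma)$, with standard generators $\delta_\beta$.
\end{lem}

\begin{proof}
For a nontrivial finite parabolic subgroup $P$, let $\partial F_P$ be the union of the $F_{P'}$ over the parabolic subgroups $P' \subsetneq P$. It is connected. The complex $Z$ is obtained from $\Sigma$ by attaching the products $\Sigma^P \times F_P$ along $\Sigma^P \times \partial F_P$, by increasing rank of $P$. As $\Sigma^P$ is contractible, van Kampen's theorem shows that each attachment amounts to a pushout along the map $\pi_1(\partial F_P) \to \pi_1(F_P)$.

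\medskip

A subgroup $P=\langle r_\beta\rangle$ of rank $1$ adds the two free generators $\delta_\beta$ and $\delta_{-\beta}$.

\medskip

Let $P=wW_{\{s,t\}}w^{-1}$ have rank $2$, and set $m=m_{st}$. Then $\partial F_P$ is the wedge of the $2m$ circles $C_\beta$, for $\beta \in \Phi_P$. Attaching $F_P$ adds the relation $w_m(\delta_\beta,\delta_\gamma)=w_m(\delta_\gamma,\delta_\beta)$ for each pair of roots of $\Phi_P$ making an angle $\pi-\frac{\pi}{m}$. This follows from the definition of $F_P$ if $m \geq 4$. It also holds if $m=2$, where $F_P$ is the product of two wedges of two circles. These pairs are exactly the pairs $\{wu\alpha_s,wu\alpha_t\}$ with $u \in W_{\{s,t\}}$. Hence the subgroups of rank $2$ add precisely the defining relations of $A(\widehat\Gamma)$.

\medskip

It remains to see that $\pi_1(\partial F_P) \to \pi_1(F_P)$ is an isomorphism when $P$ has rank at least $3$. We argue by induction on the rank. The space $\partial F_P$ is obtained from the point $*$ by attaching the $F_{P'}$ along $\partial F_{P'}$, for $P' \subsetneq P$. By the above and the induction hypothesis, $\pi_1(\partial F_P)$ is presented by the generators $\delta_\beta$, for $\beta \in \Phi_P$, and by the relations coming from the rank $2$ parabolic subgroups of $P$. These subgroups are the dihedral factors of $P$, and the groups $\langle r_\beta\rangle \times \langle r_\gamma\rangle$ with $r_\beta$ and $r_\gamma$ in distinct factors. We thus obtain a presentation of $\pi_1(F_{P_1}) \times \dots \times \pi_1(F_{P_k})=\pi_1(F_P)$.
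\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local} and the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the universal cover $\widetilde Z$ is a piecewise Euclidean CAT(0) complex of dimension at most $\frac{3d}{2}$. Fix a lift $\widetilde\Sigma \subset \widetilde Z$ of the simply connected subcomplex $\Sigma$. Each $w \in W$ has a unique lift to $\widetilde Z$ preserving $\widetilde\Sigma$, and these lifts define an action of $W$ on $\widetilde Z$.

By Lemma~\ref{lem:pi1}, the deck group is $A(\widehat\Gamma)$. Since $w$ maps the oriented circle $C_\beta$ to $C_{w\beta}$, its lift conjugates $\delta_\beta$ to $\delta_{w\beta}$. We therefore get an isometric action of $A(\widehat\Gamma) \rtimes W$ on $\widetilde Z$. It is proper and cocompact, because the action of $W$ on $Z$ is. By the theorem of Bellingeri, Paris and Thiel, this group is $\VA(\Gamma)$.
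\end{proof}

We do not claim that the hypotheses of Theorem~\ref{thm:main} are necessary. The label $3$ is excluded because three roots of a dihedral group of order $6$ can be pairwise adjacent, and the proof of Lemma~\ref{lem:dihedral} then breaks down. In particular, the theorem does not apply to virtual braid groups on three or more strands. The triangles $(2,4,4)$ and $(2,4,5)$ are excluded only in Lemma~\ref{lem:davis}, where they would require $\theta_4 \leq \frac{\pi}{4}$ and $\theta_4+\theta_5 \leq \frac{\pi}{2}$ respectively. Our blocks do not reach these values, and we do not know whether the two corresponding virtual Artin groups are CAT(0).

\end{document}
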